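\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\tD}{\widetilde{\mathbf{D}}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\tE}{\widetilde{\mathbf{E}}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\Rf}{\mathscr{R}_\Pi}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title{A Short Proof of Uniqueness for Polyhedral Conductors\\
with a Single Incident Wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of H.~Liu's theorem that one far-field pattern
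determines a perfect conductor made of finitely many solid polyhedra.
The path argument and the analysis of unbounded perfect planes are
replaced by a nearest-point argument inside a ball. The proof applies
to every entire incident wave that is actually scattered.
\end{abstract}

\section{Introduction}

This paper concerns the identification of a perfectly conducting
polyhedral obstacle from one time-harmonic scattering experiment.

We begin with the forward problem. Let $\bD\subset\R^3$ be compact,
with connected Lipschitz complement $\bG:=\R^3\setminus\bD$. Given
$k>0$, $d\in\mathbb{S}^2$ and $p\in\R^3$, the incident plane wave is
\begin{equation}\label{eq:incident}
\bE^i(x)=\ii k\,(d\times p)\times d\;e^{\ii kx\cdot d},\qquad
\bH^i(x)=\ii k\,d\times p\;e^{\ii kx\cdot d}.
\end{equation}
The total fields $\bE=\bE^i+\bE^s$ and $\bH=\bH^i+\bH^s$ form the
unique solution of locally finite energy to
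\begin{gather}
\curl\bE-\ii k\bH=0,\quad \curl\bH+\ii k\bE=0\quad\text{in }\bG,
\label{eq:maxwell}\\
\nu\times\bE=0\quad\text{on }\partial\bG,\label{eq:bc}\\
\lim_{|x|\to\infty}\big(\bH^s\times x-|x|\bE^s\big)=0,\label{eq:sm}
\end{gather}
where $\nu$ is a unit normal (see \cite{Ces}). Fields obeying
\eqref{eq:sm} uniformly in $\hat x=x/|x|$ are called radiating. The
far-field pattern $\bE_\infty$ is defined by
\[
\bE^s(x)=\frac{e^{\ii k|x|}}{|x|}
\Big\{\bE_\infty(\hat x;\bD,p,k,d)+\mathcal{O}(1/|x|)\Big\},
\qquad |x|\to\infty .
\]
The inverse problem asks whether $\bE_\infty$, for one choice of
$(p,k,d)$, determines $\bD$.

For polyhedral scatterers this question has been studied by means of
reflections. The acoustic theory was developed by Cheng and Yamamoto
\cite{CheYam}, Alessandrini and Rondi \cite{AleRon}, Liu and Zou
\cite{LiuZou}, and Elschner and Yamamoto \cite{ElsYam}. For the Maxwell
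system, Liu, Yamamoto and Zou \cite{LYZ} obtained uniqueness with two
incident waves, and Liu \cite{Liu} showed that one wave suffices for
solid polyhedra. Stability estimates are given in \cite{LRX}.

The proof in \cite{Liu} is a \emph{path argument}. It produces, one
after another along a curve to infinity, planar sets on which
$\nu\times\bE=0$ (perfect planes). With one wave some of these may be
unbounded, and the continuation can stall there. Most of the work goes
into classifying the exceptional planes and getting the curve past
them. Rondi \cite{Ron} has since given a streamlined treatment for a
general class of equations. His argument is very short in the
situation corresponding to two waves. For one wave and solid obstacles
it still needs a study of the unbounded planes, of the finite group
they generate, and of paths that avoid them. The proof below needs no
information on unbounded perfect planes.

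A \emph{polyhedral obstacle} is a set $\bD$ as above which is the union
of $m\ge1$ pairwise disjoint compact solid polyhedra, with $m$ finite
but unknown. Thus $\bD$ is the closure of its interior, and
$\partial\bD$ consists of finitely many open faces, edges and vertices.
We prove the main theorem of \cite{Liu}.

\begin{Theorem}\label{thm:main}
Fix $k>0$, and linearly independent vectors $d\in\mathbb{S}^2$ and
$p\in\R^3$. If two perfectly conducting polyhedral obstacles $\bD$ and
$\tD$ satisfy
\begin{equation}\label{eq:same}
\bE_\infty(\hat x;\bD,p,k,d)=\bE_\infty(\hat x;\tD,p,k,d)
\qquad\text{for all }\hat x\in\mathbb{S}^2,
\end{equation}
then $\bD=\tD$.
\end{Theorem}

The idea is as follows. If the obstacles differ, one of the total
fields has a bounded cavity with perfectly conducting walls. We show
that, near each point of a dense subset of $\bG$, this field is a rigid
copy of the field near some point of the cavity. Around a distant point
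the field is regular on a very large ball. Moving that ball back to the
cavity continues the field through the whole obstacle, so the scattered
wave must vanish.

\begin{Remark}\rm
Several ingredients are borrowed. The cavity is the set used at the
start of the proof in \cite{Liu}, and goes back to Schiffer's argument
(see \cite{ColKre}). Lemma~\ref{lem:reflection} is a local form of the
reflection principle of \cite{LYZ}. Bounded polyhedra are reflected in
their faces in \cite{Liu,Ron}. Reflection arguments that continue the
field across the obstacle occur in \cite{ElsHu,HVY}. The nearest-point
device is the classical way to show that every orbit of a reflection
group meets a closed chamber \cite[Ch.~V, \S3]{Bou}. What we add is
Lemma~\ref{lem:folding}, which applies that device to local copies of
the field, and its use in place of the path argument.
\end{Remark}

Section~\ref{sec:cavities} introduces cavities and captive points and
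proves the two lemmas we need. Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:proof}, and Section~\ref{sec:remarks} records what
else the proof gives.

\section{Cavities and Captive Points}\label{sec:cavities}

We write $B_r(x)$ for the open ball of radius $r$ about $x$, $[x,y]$
for a line segment, and $\Rf$ for the reflection in a plane $\Pi$. A
\emph{Maxwell field} on an open set is a smooth
$\mathbb{C}^3$-valued function $\bF$ with
\begin{equation}\label{eq:field}
\Delta\bF+k^2\bF=0,\qquad \dv\bF=0 .
\end{equation}
Equivalently, the pair $(\bF,(\ii k)^{-1}\curl\bF)$ solves the Maxwell
equations. Only the following standard facts are used without proof.

\begin{enumerate}
\item[(F1)] Maxwell fields are real analytic \cite[Ch.~6]{ColKre}. The
total field of a polyhedral obstacle is continuous up to the open
faces (see \cite{CosDau}).
\item[(F2)] A radiating Maxwell field outside a ball vanishes if its
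far-field pattern does (Rellich's lemma, \cite[Theorem~6.9]{ColKre}).
\item[(F3)] A radiating Maxwell field defined on all of $\R^3$ vanishes
\cite[Ch.~6]{ColKre}.
\end{enumerate}

For an isometry $g(x)=Qx+a$, with $Q$ orthogonal, put
\[
(g^*\bF)(x):=Q^{T}\bF(g(x)).
\]
This operation preserves \eqref{eq:field}, and $(g\circ h)^*=h^*g^*$.

\begin{Lemma}\label{lem:reflection}
Let $\bF$ be a Maxwell field in a ball $B$, and let $\Pi$ be a plane
with normal $\nu$. If $\nu\times\bF=0$ on some disc in $\Pi\cap B$,
then $\bF=-\Rf^*\bF$ in $B\cap\Rf B$.
\end{Lemma}

\begin{proof}
Take coordinates with $\Pi=\{x_3=0\}$ and set $\bV=\bF+\Rf^*\bF$. On
the disc we have $F_1=F_2=0$, hence also
$\partial_3F_3=-\partial_1F_1-\partial_2F_2=0$. Therefore
\[
\bV=(2F_1,2F_2,0)=0,\qquad
\partial_3\bV=(0,0,2\partial_3F_3)=0\qquad\text{on the disc}.
\]
Since $\partial_3^2\bV=-(\partial_1^2+\partial_2^2+k^2)\bV$, all
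derivatives of $\bV$ vanish there. By analyticity, $\bV=0$ in the
convex set $B\cap\Rf B$.
\end{proof}

For the rest of this section, $\bE$ is the total field of a polyhedral
obstacle with exterior $\bG$.

\begin{Definition}\label{def:cavity}\rm
A nonempty bounded open set $U\subset\bG$ is a \emph{cavity} if there
are finitely many planes, called \emph{walls}, and finitely many
\emph{exceptional lines} with the following property. Each
$w\in\partial U$ off the exceptional lines is the centre of a ball $B'$
such that $B'\cap U$ is an open half of $B'$, the flat side of this
half ball lies in a wall, and $\nu\times\bE$ has limit zero there from
within $U$.
\end{Definition}

Fix a cavity $U$, and let $U_0$ be $U$ with the walls removed.

\begin{Definition}\rm
A point $z$ in the domain of a Maxwell field $\bF$ is \emph{captive}
for $\bF$ if there is an isometry $g$ with $g(z)\in U_0$ such that, for
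one choice of sign, $\bF=\pm g^*\bE$ in a neighbourhood of $z$.
\end{Definition}

Composing isometries gives the following rule, for any isometry $h$:
\begin{equation}\label{eq:rule}
\text{$z$ is captive for $\pm h^*\bF$}
\quad\Longleftrightarrow\quad
\text{$h(z)$ is captive for $\bF$}.
\end{equation}

\begin{Lemma}\label{lem:folding}
Let $\bF$ be a Maxwell field in a ball $B=B_r(y)$. If the centre $y$ is
captive for $\bF$, then the captive points of $\bF$ are dense in $B$.
\end{Lemma}

\begin{proof}
By \eqref{eq:rule} we may move $\bF$ by an isometry and change its
sign, and so assume that $y\in U_0$ and $\bF=\bE$ near
$y$.\footnote{The ball $B$ need not lie in $\bG$. We compare $\bF$ with
$\bE$ only on the set $C$.} Then $\bF=\bE$ on the connected component
$C$ of $U\cap B$ containing $y$.

Call a wall $\Pi$ a \emph{mirror} if $\nu\times\bF=0$ on some disc in
$\Pi\cap B$. No mirror contains $y$. Let $K$ be the set of points of
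$B$ that lie strictly on the same side as $y$ of every mirror. It is
open and convex, and $y\in K$.

\smallskip
(i) \emph{Captive points are dense in $K$.} For each exceptional line
choose a plane containing that line and $y$. Let $z\in K$ lie on none
of these planes and on no wall; such points are dense in $K$. We claim
that $[y,z]\subset U$. If not, let $w$ be the first point of the
segment outside $U$. Then $w\in\partial U\cap K$, and $w$ is on no
exceptional line. Take the ball $B'$ of Definition~\ref{def:cavity} so
small that $B'\subset B$. The half ball $B'\cap U$ is connected and
meets $[y,w)\subset C$, so it lies in $C$. Hence $\nu\times\bF=0$ on
its flat side. This puts $w$ on a mirror, contrary to $w\in K$. The
claim follows, so $z\in C\cap U_0$, and $z$ is captive.

\smallskip
(ii) \emph{Captive points are dense in $B$.} Suppose that $B$ contains
an open ball of some radius $\varepsilon>0$ without captive points.
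With $A$ the set of captive points of $\bF$, the centres of all such
balls of radius $\varepsilon$ form the compact set
\[
Z=\{z:\ |z-y|\le r-\varepsilon,\ \operatorname{dist}(z,A)\ge\varepsilon\}.
\]
Choose $z\in Z$ nearest to $y$. By (i), $z\notin\overline K$. So some
mirror $\Pi$ strictly separates $z$ from $y$, for otherwise
$[y,z)\subset K$. The reflected point $z'=\Rf z$ then satisfies
\[
|z'-y|<|z-y|.
\]
In particular $B_\varepsilon(z')\subset B$, so both $B_\varepsilon(z)$
and $B_\varepsilon(z')$ lie in $B\cap\Rf B$. There $\bF=-\Rf^*\bF$ by
Lemma~\ref{lem:reflection}, and \eqref{eq:rule} shows that
$B_\varepsilon(z')$ has no captive point either. Thus $z'\in Z$, which
contradicts the choice of $z$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Suppose that \eqref{eq:same} holds and $\bD\ne\tD$. After exchanging
the obstacles if necessary, $\tD\not\subset\bD$. Let $\bE$ and $\tE$ be
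the two total fields, and let $\Omega$ be the unbounded component of
$\R^3\setminus(\bD\cup\tD)$. Then
$\partial\Omega\subset\partial\bD\cup\partial\tD$, and (F1), (F2) give
\begin{equation}\label{eq:agree}
\bE=\tE\qquad\text{in }\Omega .
\end{equation}
We reach a contradiction in three steps: we find a cavity, spread its
captive points over $\bG$, and use a distant one to continue $\bE$
through $\bD$.

\medskip
\noindent\textbf{Step I: Existence of a cavity}
\medskip

Set $U:=\bG\setminus\overline\Omega$. This set is open and bounded. It
contains $(\operatorname{int}\tD)\setminus\bD$, which is nonempty
because $\tD$ is the closure of its interior. As walls take the planes
of the faces of $\bD$ and $\tD$. As exceptional lines take the lines of
their edges and the lines in which two distinct walls meet.

Let $w\in\partial U\subset\partial\bD\cup\partial\tD$ be off these
lines. A small ball $B'$ about $w$ meets no exceptional line and
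exactly one wall, which cuts it into a disc $\Sigma$ and two open half
balls. Each half ball misses $\partial\bD\cup\partial\Omega$, and so
lies in one of the disjoint sets $U$, $\operatorname{int}\bD$,
$\Omega$. One half ball lies in $U$, since $w\in\overline U$. Since
$w\notin U$, the point $w$ is in the closure of
$(\operatorname{int}\bD)\cup\Omega$, so the other half ball lies in
$\operatorname{int}\bD$ or in $\Omega$. In both cases $\Sigma$ misses
$U$, and $B'\cap U$ is a half ball.

In the first case $\Sigma\subset\partial\bD$, and $\nu\times\bE=0$ on
$\Sigma$ by \eqref{eq:bc}. In the second case $B'$ misses
$\operatorname{int}\bD$, hence $B'\subset\bG$ and
$\Sigma\subset\partial\Omega\setminus\bD\subset\partial\tD$. Then $\bE$
is continuous across $\Sigma$, and \eqref{eq:agree} gives
$\nu\times\bE=\nu\times\tE=0$ on $\Sigma$. Thus $U$ is a cavity.

\medskip
\noindent\textbf{Step II: Density of the captive points in $\bG$}
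\medskip

Let $A\subset\bG$ be the set of captive points of $\bE$. It contains
$U_0\neq\emptyset$. Given $x\in\overline A\cap\bG$, choose $r>0$ with
$B_{2r}(x)\subset\bG$, and a point $x'\in A\cap B_r(x)$. Then
$x\in B_r(x')\subset\bG$, and $B_r(x')\subset\overline A$ by
Lemma~\ref{lem:folding}. So $\overline A\cap\bG$ is both open and
closed in the connected set $\bG$, and therefore equals $\bG$.

\medskip
\noindent\textbf{Step III: Continuation of $\bE$ through the obstacle}
\medskip

Fix $R>\operatorname{diam}(\bD\cup U)$. By Step II there is a captive
point $x$ so far away that $B_{2R}(x)\subset\bG$. Let $g$ be an
isometry with $y:=g(x)\in U$ and $\bE=\pm g^*\bE$ near $x$. With the
same sign,
\[
\bF:=\pm(g^{-1})^*\bE
\]
is a Maxwell field on all of $B_{2R}(y)$, and $\bF=\bE$ near $y$.

Now $\bD\subset B_R(y)$. The set $B_{2R}(y)\setminus\bD$ is connected:
it contains the connected shell $B_{2R}(y)\setminus\overline{B_R(y)}$,
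and a component missing this shell would be open and closed in $\bG$.
Hence $\bF=\bE$ on $B_{2R}(y)\setminus\bD$, and $\bF$ extends $\bE$ to
a Maxwell field on $\R^3$. Applying (F3) to $\bE-\bE^i$, we obtain
\begin{equation}\label{eq:zero}
\bE^s=0\qquad\text{in }\bG .
\end{equation}

By \eqref{eq:incident}, \eqref{eq:bc} and \eqref{eq:zero}, the normal
to every face of $\bD$ is parallel to the nonzero vector
$(d\times p)\times d$. Every face is therefore parallel to $d$. Take an
interior point of $\bD$ lying on no wall. The line through it with
direction $d$ never meets $\partial\bD$, which is impossible because
$\bD$ is bounded. This proves Theorem~\ref{thm:main}. \hfill$\Box$

\section{Concluding Remarks}\label{sec:remarks}

The form \eqref{eq:incident} of the incident wave was not used until
after \eqref{eq:zero}. We have therefore also proved the following.

\begin{Theorem}
Let the incident wave be any Maxwell field on $\R^3$. If two perfectly
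conducting polyhedral obstacles have the same far-field pattern, and
this pattern is not identically zero, then the obstacles coincide.
\end{Theorem}

The zero pattern has to be excluded. For $k=\sqrt2$, the field
$(0,0,\sin x_1\sin x_2)$ satisfies \eqref{eq:bc} on every box
$[0,\pi]^2\times[0,h]$, so none of these boxes scatters it.

The proof also determines $\bD$ when each face carries one of the
conditions $\nu\times\bE=0$ and $\nu\times\bH=0$, and it is not known
which. This case was left open in \cite[Section~4]{Liu} and was treated
by Liu, Zhang and Zou \cite{LZZ}. If $\nu\times\curl\bF=0$ on a disc in
$\Pi$, apply Lemma~\ref{lem:reflection} to $\curl\bF$ and take the curl
again. Since $\curl\Rf^*=-\Rf^*\curl$, the result is $\bF=\Rf^*\bF$.
The rule \eqref{eq:rule} allows both signs, so either condition may be
admitted in the definitions of cavities and mirrors. At the end of
Step~III each normal is parallel to $(d\times p)\times d$ or to
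$d\times p$, and every face is again parallel to $d$.

Finally, Step~I uses that the polyhedra are solid, and
Theorem~\ref{thm:main} fails if screens are allowed. A flat screen
perpendicular to $(d\times p)\times d$ does not scatter the wave
\eqref{eq:incident}, whatever its shape.

\end{document}
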